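\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\II}{II}

\begin{document}

\title{On algebras generated by orthogonal modular forms of a fixed weight}
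\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F55, 11F50, 32M15, 32N15}
\keywords{Orthogonal modular forms, algebraic independence, modular functions, additive lifts, symmetric differentials}

\begin{abstract}
For every $n\geq 3$ there is a constant $C(n)$ with the following property. For any arithmetic group acting on the $n$-dimensional domain of type IV, any set of more than $C(n)k^{n-1}$ linearly independent modular forms of weight $k$ contains $n+1$ algebraically independent forms. The exponent is optimal. If the weight is not singular, then these forms and their first Rankin--Cohen brackets generate the full field of modular functions of an arithmetic group. For fixed $n$ and $k>n/2$, both conclusions apply to the additive lifts of weight $k$ for all but finitely many lattices $\II_{2,2}\oplus L(-1)$.
\end{abstract}

\maketitle

\section{Introduction}

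To describe an algebra of modular forms, one usually starts with a supply of explicit forms, such as Eisenstein series or additive lifts, and asks how much they generate. Linear independence is often easy to see from the construction. Algebraic independence is much harder, and it is usually established one group at a time.

Igusa \cite{Igu62} determined the algebra for the Siegel modular group of genus two. Wang and Williams \cite{WW20} treated 25 groups of signature $(2,n)$ attached to root systems, and built $n+1$ free generators from additive lifts. For the lattices $D_8$, $E_6$ and $E_7$ their proof excludes relations of low weight by computation. Such a complete answer is exceptional. Wang \cite{Wan21} showed that only 26 groups containing the discriminant kernel of a lattice $\II_{2,2}\oplus L(-1)$ have a free algebra, and there is no non-cocompact example with $n>10$ \cite{SV17}. In large dimension the modular varieties are of general type \cite{Ma18}.

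In this paper we show that two parts of the picture, algebraic independence and generation of the function field, hold for all arithmetic groups. They require no information about the forms except that there are enough of them, and the number required does not depend on the group.

\subsection{Orthogonal modular forms}
Throughout, $n\geq 3$. Let $\RR^{2,n}$ be a real quadratic space of signature $(2,n)$, and let $\cD$ be a connected component of
$$
\{[Z]\in\PP(\RR^{2,n}\otimes\CC): (Z,Z)=0,\ (Z,\bar Z)>0\}.
$$
We write $\Orth^+(2,n)$ for the stabilizer of $\cD$ in the orthogonal group. By an \emph{arithmetic group} we mean any discrete subgroup $\Gamma<\Orth^+(2,n)$ of finite covolume, cocompact or not. The name is justified by Margulis' theorem.

\begin{definition}
For a positive integer $k$, the space $M_k(\Gamma)$ of modular forms of weight $k$ consists of the $\Gamma$-invariant holomorphic functions on the punctured affine cone over $\cD$ that are homogeneous of degree $-k$. A modular function for $\Gamma$ is a $\Gamma$-invariant meromorphic function on $\cD$.
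\end{definition}

The modular functions are the rational functions on the quasi-projective variety $\Gamma\backslash\cD$, and $\bigoplus_k M_k(\Gamma)$ has transcendence degree $n+1$ \cite{BB66}. The number $k_0=n/2-1$ is called the singular weight.

Realize $\cD$ as the tube domain over a light cone in a Lorentzian space. Let $\Box$ be the holomorphic Laplacian of the Lorentzian form and $\langle\cdot,\cdot\rangle$ the dual form, so that $\Box(FF')=F\Box F'+F'\Box F+2\langle dF,dF'\rangle$. The first Rankin--Cohen bracket of $F,F'\in M_k(\Gamma)$ is
\begin{equation}\label{eq:bracket}
[F,F']=\frac k2\,(F\Box F'+F'\Box F)-(k-k_0)\langle dF,dF'\rangle\ \in M_{2k+2}(\Gamma).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{th:main}
There is a constant $C(n)$, depending only on $n$, with the following property. Let $\Gamma<\Orth^+(2,n)$ be an arithmetic group and let $W\subset M_k(\Gamma)$ be a nonzero subspace. If the algebra generated by $W$ has transcendence degree $r+1\leq n$, then
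$$
\dim W\leq C(n)\,k^{r}.
$$
In particular, any set of more than $C(n)k^{n-1}$ linearly independent forms of weight $k$ contains $n+1$ algebraically independent forms.
\end{theorem}

The monomials in $r+1$ fixed algebraically independent forms of equal weight show that the exponent $r$ cannot be lowered. For a single group, a bound of this shape follows from an estimate of degrees, with a constant proportional to the covolume. The content of the theorem is that the covolume can be removed.

\begin{theorem}\label{th:field}
Let $W\subset M_k(\Gamma)$ with $k\neq k_0$ and $\dim W>C(n)k^{n-1}$. Consider the graded algebra generated by $W$ and the brackets $[F,F']$ with $F,F'\in W$. Let $\cK$ be the field of quotients of its homogeneous elements of equal weight. Then $\cK$ is the field of all modular functions for an arithmetic group $\Gamma'\supset\Gamma$, and every element of $\Gamma'$ acts on $W$ as $\pm1$. In particular, if $\Gamma$ is maximal then $\cK$ is the function field of $\Gamma\backslash\cD$.
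\end{theorem}

Now let $L$ be an even positive definite lattice of rank $n-2$, and let $\Gamma$ be the discriminant kernel $\widetilde{\Orth}^+(\II_{2,2}\oplus L(-1))$.

\begin{corollary}\label{cor:lifts}
Fix $n\geq3$ and an integer $k>n/2$. For all but finitely many isometry classes of $L$, the space of additive lifts of Jacobi cusp forms of weight $k$ and index $L$ contains $n+1$ algebraically independent forms and satisfies the conclusion of Theorem \ref{th:field}.
\end{corollary}

For example, this applies to the lifts of weight $2$ on paramodular groups of large level, and to the lifts of weight $10$ on the moduli spaces of polarized K3 surfaces of large degree.

Theorem \ref{th:main} comes from a statement about rational maps (Theorem \ref{th:bundles}), which also gives the following.

\begin{corollary}\label{cor:bounded}
Let $Y$ be a smooth projective variety of dimension $r<n$ that is rationally dominated by some arithmetic quotient of $\cD$. Then $h^0(Y,K_Y^{\otimes m})\leq C(n)m^r$ for all $m\geq1$. The varieties of general type that arise in this way, from all arithmetic groups together, are birationally bounded.
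\end{corollary}

The proof has two parts. Algebraically dependent forms define a rational map to a variety $Y$ of dimension less than $n$. Symmetric differentials pulled back from $Y$ are degenerate, in the sense that they ignore some tangent direction. We first prove that the order of a degenerate twisted symmetric differential is at most a constant times its twist, with a constant independent of $\Gamma$. We then apply this to the leading terms of sections on $Y\times Y$ along the diagonal. This bounds the square of a normalized dimension by a constant times the same normalized dimension, and so bounds it absolutely.

The first part builds on Mok's proofs of Hermitian and Finsler metric rigidity \cite{Mok87,Mok04}. The idea of using subharmonicity along the second factor of a bidisc, together with ergodicity, is his; see also \cite{HLM24} for a recent application to symmetric differentials. To allow a twist and to obtain uniformity in $\Gamma$, we replace ergodicity by a spectral gap and study the limits using Lelong numbers. The leading terms along the diagonal are Wahl's higher Gaussian maps \cite{Wah90}. We know of no earlier bound as in Theorem \ref{th:main} that is independent of the group.

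The paper is organized as follows. Section \ref{sec:local} contains two local lemmas, and Section \ref{sec:vanishing} proves the vanishing theorem. In Section \ref{sec:bound} we deduce Theorem \ref{th:main} and Corollary \ref{cor:bounded}. Theorem \ref{th:field} and Corollary \ref{cor:lifts} are proved in Section \ref{sec:generators}.

\section{Isotropic vectors and real lines}\label{sec:local}

For $z=[Z]\in\cD$, let $N_z\subset\RR^{2,n}$ be the negative definite $n$-space orthogonal to $Z$ and $\bar Z$. The tangent space $T_z\cD=\operatorname{Hom}(\CC Z,Z^\perp/\CC Z)$ is identified with $N_z\otimes\CC$ up to a scalar. So we may speak of \emph{isotropic} tangent vectors. We call a complex line in $T_z\cD$ \emph{real} if it is spanned by a vector of $N_z$. Both notions are invariant under $\Orth^+(2,n)$.

\begin{lemma}\label{lem:real}
No holomorphic line field on a nonempty open subset of $\cD$ is real at every point.
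\end{lemma}

\begin{proof}
Suppose that there is one. Locally, choose $Z=Z(z)$ holomorphic, and choose a smooth vector $x=x(z)\in N_z$ spanning the line, with $(x,x)=-1$. The planes $\CC Z+\CC x$ vary holomorphically, so $\bar\partial x=\alpha Z+\beta x$ for some $(0,1)$-forms $\alpha,\beta$. Pairing with $x$ gives $\beta=0$. Since $x$ is real,
\begin{equation}\label{eq:dx}
dx=\alpha Z+\bar\alpha\bar Z.
\end{equation}
Put $\theta=(x,dZ)$. Differentiating $(x,Z)=0$ gives $\bar\alpha=-\theta/(Z,\bar Z)$. At a given point, choose $0\neq x'\in N_z$ orthogonal to $x$ and put $\theta'=(x',dZ)$. Apply $d$ to \eqref{eq:dx} and pair with $x'$. The result is
$$
\bar\theta\wedge\theta'+\theta\wedge\bar\theta'=0.
$$
This is impossible, because $\theta$ and $\theta'$ are linearly independent $(1,0)$-forms.
\end{proof}

Let $G$ be the identity component of $\Orth^+(2,n)$. In this section and the next we use the Harish-Chandra realization of $\cD$ as a bounded convex domain in $V=\CC^n$. The stabilizer $K<G$ of the origin $o$ acts linearly, as $\mathrm U(1)\cdot\SO(n)$. In $V=T_o\cD$ the real lines are those spanned by vectors of $\RR^n$, and the isotropic cone is
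$$
\Sigma=\{v\in V: v_1^2+\dots+v_n^2=0\}.
$$
The group $K$ is transitive on $\Sigma^1=\{v\in\Sigma:|v|=1\}$. Let $m$ be the invariant probability measure on $\Sigma^1$, and put
$$
e_1=(1,\sqrt{-1},0,\dots,0)/\sqrt2,\qquad e_2=\bar e_1 .
$$
Every vector is $K$-conjugate to some $t_1e_1+t_2e_2$ with $t_1\geq t_2\geq0$. Indeed, after multiplication by a phase its real and imaginary parts are orthogonal, with the real part the longer.

Let $\cP$ be the set of plurisubharmonic (psh) functions $w\not\equiv-\infty$ on $V$ that satisfy $w(cv)=w(v)+\log|c|$ and are invariant under translation by some line $\ell\subset V$. We call such a line a \emph{kernel} of $w$. We write $w^+=\max(w,0)$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item Every $w\in\cP$ is finite almost everywhere on $\Sigma^1$. Suppose that $w_\nu\in\cP$ has kernel $\ell_\nu$, that $\ell_\nu\to\ell$, and that $w_\nu$ tends to a psh function $w$ in $L^1_{\mathrm{loc}}(V)$. Then $w\in\cP$ has kernel $\ell$, and $w_\nu\to w$ in measure on $\Sigma^1$.
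\item There is a constant $C_0=C_0(n)$ such that every $w\in\cP$ satisfies
$$
\max_{|v|\leq1}w(v)\leq C_0+2\int_{\Sigma^1}w^+\,dm .
$$
\item If $w\in\cP$ has kernel $\ell$ and vanishes almost everywhere on $\Sigma^1$, then $\ell$ is real and $\ell=\{w=-\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Homogeneity and translation invariance pass to the limit, because psh functions that agree almost everywhere are equal. Choose generators $\xi_\nu\to\xi$ of the lines. The cone $\Sigma$ is irreducible and spans $V$, so almost every $v_0\in\Sigma$ is not orthogonal to $\xi$. At such a point $\Sigma$ is transversal to $\ell$. The maps $(v,c)\mapsto v+c\xi_\nu$ are then biholomorphic on a fixed neighborhood of $(v_0,0)$ in $\Sigma\times\CC$ for large $\nu$, and they converge to the corresponding map for $\xi$. Hence the pullbacks of $w_\nu$ converge in $L^1_{\mathrm{loc}}$ to the pullback of $w$. These pullbacks do not depend on $c$. So $w|_\Sigma$ is integrable near $v_0$, and $w_\nu|_\Sigma\to w|_\Sigma$ in $L^1$ there. Both assertions follow by homogeneity.

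(2) Write $M(w)$ for the maximum. It suffices to find $C_0$ such that $m\{w\geq M(w)-C_0\}\geq\frac12$ for all $w\in\cP$. If there were none, there would be $w_\nu\in\cP$ with $M(w_\nu)=0$ and $m\{w_\nu<-\nu\}>\frac12$. A sequence of psh functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ to a psh function \cite[Theorem 3.2.12]{Hor94}. Here the second alternative holds. After making the kernels converge, we contradict (1).

(3) The psh functions $w$ and $\log|v|$ on the manifold $\Sigma\setminus\{0\}$ agree almost everywhere, hence everywhere. We may assume that $\ell$ is spanned by $t_1e_1+t_2e_2$ with $t_1\geq t_2\geq0$. Then
$$
\log t_1=w(t_1e_1)=w(-t_2e_2)=\log t_2,
$$
so $\ell$ is real. In particular $\ell$ is not isotropic, so every translate $v+\ell$ meets $\Sigma$. Thus $w$ is finite outside $\ell$, while $w=w(0)=-\infty$ on $\ell$.
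\end{proof}

\section{A vanishing theorem for degenerate symmetric differentials}\label{sec:vanishing}

Let $\Gamma<G$ be a neat arithmetic group and put $X=\Gamma\backslash\cD$. Let $\overline X$ be a smooth projective toroidal compactification with simple normal crossing boundary \cite{AMRT}; if $X$ is compact, then $\overline X=X$. We write $\Omega$ for the bundle of $1$-forms on $\overline X$ with logarithmic poles along the boundary. Invariant norms of tensors are denoted by $\|\cdot\|$, and are normalized to agree at $o$ with the Euclidean norms $|\cdot|$.

We use the following facts from Mumford \cite[\S\S1, 3]{Mum77}. The bundle $\Omega$ is the canonical extension of the cotangent bundle, and the invariant metric is good. So in local coordinates $t_j$ for the boundary components, the norm of a section $\sigma$ of a tensor power of $\Omega$ is bounded by a power of $\sum\log|t_j|^{-1}$, and the invariant volume form has Poincar\'e growth. Consequently
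\begin{equation}\label{eq:L2}
\log^+\|\sigma\|\in L^2(X).
\end{equation}
Moreover, by Koecher's principle, $M_{nk}(\Gamma)=H^0(\overline X,(\det\Omega)^{\otimes k})$.

A section $\sigma$ of $\Sym^i\Omega\otimes\Omega^{\otimes s}$ gives at each $x\in X$ a homogeneous polynomial map $\sigma_x:T_xX\to\Omega_x^{\otimes s}$ of degree $i$.

\begin{definition}
We call $\sigma$ \emph{degenerate} if, over some dense Zariski open subset of $X$, there is a holomorphic subbundle $\cF\subset TX$ of positive rank such that $\sigma_x(v+\xi)=\sigma_x(v)$ for all $v\in T_xX$ and $\xi\in\cF_x$.
\end{definition}

\begin{theorem}\label{th:vanishing}
There is a constant $c=c(n)$ such that $i\leq cs$ whenever $s\geq1$ and $\Sym^i\Omega\otimes\Omega^{\otimes s}$ has a nonzero degenerate section on $\overline X$.
\end{theorem}

\subsection{Concentration on the isotropic cone}
By the polydisc theorem, $\cD$ meets $\CC e_1+\CC e_2$ in a bidisc $\{\zeta_1e_1+\zeta_2e_2\}$, and there is a closed subgroup $H\cong\SL_2(\RR)$ of $G$ that acts on it by fixing $\zeta_1$ and applying M\"obius transformations to $\zeta_2$. Put $T=H\cap K$.

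The group $G$ is simple of real rank two. By \cite{Cow79,CHH88}, there is an integer $p$ such that $\pi^{\otimes p}$ is tempered for every unitary representation $\pi$ of $G$ without invariant vectors. The restriction of $\pi^{\otimes p}$ to $H$ is then tempered. By \cite[Theorem 2]{CHH88}, its matrix coefficients at $T$-invariant unit vectors are bounded by the Harish-Chandra function of $H$, which tends to zero at infinity. We can therefore fix $a\in H$, depending only on $n$, such that
\begin{equation}\label{eq:gap}
|\langle\pi(a)\varphi,\varphi\rangle|\leq\tfrac12\|\varphi\|^2
\end{equation}
for all such $\pi$ and all $T$-invariant vectors $\varphi$.

Let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. For a nonzero degenerate section $\sigma$ with $i>s$, put
$$
\eps=\frac si,\qquad w_g(v)=\frac1i\log\|\sigma_{go}(g_*v)\|,\qquad \psi(g)=w_g(e_1)\qquad(g\in G,\ v\in V).
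$$
For almost all $g$ we have $w_g\in\cP$.

\begin{lemma}\label{lem:concentration}
There is a constant $b=b(n)$ such that, after multiplying $\sigma$ by a suitable positive number,
$$
\mu\{\psi<0\}\leq\sqrt\eps\qquad\text{and}\qquad\|\psi^+\|_{2}\leq 2b\sqrt\eps .
$$
\end{lemma}

\begin{proof}
We have $\psi(gh)=w_g(he_1)$ for $h\in K$. So $\psi$ is right $T$-invariant, and it is finite almost everywhere by Lemma \ref{lem:cone}(1). Scale $\sigma$ so that
$$
\mu\{\psi<0\}\leq\sqrt\eps\leq\mu\{\psi\leq0\}.
$$

Fix $g$. The function $\tau(\zeta)=(g^*\sigma)_{\zeta e_2}(e_1)$ is a holomorphic map from a disc to $(V^*)^{\otimes s}$. If $h\in H$ and $ho=\zeta e_2$, then $h_*e_1$ is the constant vector $e_1$ at $\zeta e_2$. Hence
$$
\psi(gh)=\frac1i\log\|\tau(\zeta)\|_{\zeta e_2}.
$$
On the circle $Tao$ we have $\|\tau\|\geq e^{-bs}|\tau|$, where $b>0$ depends only on $n$. At $o$ the two norms agree. Define the circle average $A\varphi(g)=\int_T\varphi(gta)\,dt$. Since $\log|\tau|$ is subharmonic, we obtain $A\psi\geq\psi-b\eps$.

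Put $\varphi=\psi^+$, which lies in $L^2(\mu)$ by \eqref{eq:L2}. Then $A\varphi\geq\varphi-b\eps$, so
$$
\|\varphi\|_2^2-\langle A\varphi,\varphi\rangle\leq b\eps\|\varphi\|_2 .
$$
The left side is unchanged if $\varphi$ is replaced by $\varphi_0=\varphi-\int\varphi\,d\mu$. By \eqref{eq:gap} it is therefore at least $\frac12\|\varphi_0\|_2^2$. Since $\varphi$ vanishes on a set of measure at least $\sqrt\eps$, the Cauchy--Schwarz inequality gives $(\int\varphi\,d\mu)^2\leq(1-\sqrt\eps)\|\varphi\|_2^2$. Thus $\|\varphi_0\|_2^2\geq\sqrt\eps\,\|\varphi\|_2^2$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:vanishing}}
Suppose that there are nonzero degenerate sections $\sigma_\nu$, for possibly different groups $\Gamma_\nu$, with $\eps_\nu=s_\nu/i_\nu\to0$. Scale them as in Lemma \ref{lem:concentration} and regard them as tensors on $\cD$.

\smallskip
\emph{Step 1: choice of base points.} For $z=go$ put
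$$
d_\nu(z)=\int_{\Sigma^1}w_{\nu,g}^+\,dm+m\{w_{\nu,g}<0\}.
$$
This does not depend on the choice of $g$. By Lemma \ref{lem:concentration}, its mean over $\Gamma_\nu\backslash\cD$ is at most $(2b+1)\sqrt{\eps_\nu}$. Fix a relatively compact ball $B\subset\cD$. By Fubini's theorem, the same bound holds for the mean of $d_\nu(g_\nu z)$ over $z\in B$, for some $g_\nu\in G$. We replace $\sigma_\nu$ by $g_\nu^*\sigma_\nu$. Then $d_\nu\to0$ in $L^1(B)$ and, after passing to a subsequence, almost everywhere on $B$.

\smallskip
\emph{Step 2: passage to a limit.} Consider the psh functions
$$
u_\nu(z,v)=\frac1{i_\nu}\log|\sigma_{\nu,z}(v)|\qquad\text{on }B\times V,
$$
defined with the Euclidean norm. The invariant and Euclidean metrics are comparable on $B$, so
\begin{equation}\label{eq:compare}
u_\nu(z,g_*v)=w_{\nu,g}(v)+O(\eps_\nu)\qquad(z=go\in B).
\end{equation}
By Lemma \ref{lem:cone}(2), we have $u_\nu(z,v)\leq C_1+2d_\nu(z)$ for $|v|\leq1$ and almost all $z$, with $C_1$ independent of $\nu$. The sub-mean value inequality in $z$ now shows that the $u_\nu$ are locally uniformly bounded above.

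For almost every $z=go$, the functions $u_\nu(z,g_*\,\cdot\,)$ tend to zero in measure on $\Sigma^1$, by \eqref{eq:compare}. So the $u_\nu$ do not tend to $-\infty$ locally uniformly, and a subsequence converges in $L^1_{\mathrm{loc}}(B\times V)$ to a psh function $u$. Passing to a further subsequence, we may assume that $u_\nu(z,\cdot)\to u(z,\cdot)$ in $L^1_{\mathrm{loc}}(V)$ for almost every $z$.

Take a point $z$ with these properties, at which all the bundles $\cF_\nu$ are defined and all $\sigma_{\nu,z}$ are nonzero. This excludes only a null set. Choose lines $\ell_\nu\subset\cF_{\nu,z}$, and let $\ell(z)$ be a limit point of them. Parts (1) and (3) of Lemma \ref{lem:cone} show that $\ell(z)$ is a real line in $T_z\cD$ and that
\begin{equation}\label{eq:poles}
\ell(z)=\{v:u(z,v)=-\infty\}.
\end{equation}

\smallskip
\emph{Step 3: the limiting lines vary holomorphically.} Near $z$, the bundle $\cF_\nu$ is cut out by independent holomorphic $1$-forms, and $\sigma_\nu$ is a homogeneous polynomial of degree $i_\nu$ in these forms with holomorphic coefficients. So $\sigma_\nu$, viewed as a function on $B\times V$, vanishes to order at least $i_\nu$ at each point of $\{z\}\times\ell_\nu$. In other words, $u_\nu$ has Lelong number at least $1$ at these points.

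Lelong numbers are upper semicontinuous under simultaneous convergence of the functions in $L^1_{\mathrm{loc}}$ and of the points \cite[Chapter III]{Dem}. Hence $\{z\}\times\ell(z)$ lies in the set $S\subset B\times V$ where $u$ has Lelong number at least $1$. Since $u=-\infty$ on $S$, equation \eqref{eq:poles} shows that the fiber of $S$ over almost every $z$ is exactly $\ell(z)$.

By Siu's theorem \cite{Siu74}, the set $S$ is analytic. Thus $S\setminus(B\times\{0\})$ is a countable union of complex submanifolds, and its projection to $B$ has full measure. By Sard's theorem, the projection of one of these submanifolds is a submersion at some point, so it has a local holomorphic section. This section is a nowhere vanishing holomorphic vector field that spans a real line at almost every point, and hence at every point. This contradicts Lemma \ref{lem:real}.\qed

\section{An upper bound for spaces of algebraically dependent forms}\label{sec:bound}

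We keep the notation $\overline X$ and $\Omega$, and the constant $c$ of Theorem \ref{th:vanishing}.

\begin{theorem}\label{th:bundles}
Let $f:\overline X\dashrightarrow Y$ be a dominant rational map to a smooth projective variety of dimension $r<n$, and let $U\subset\overline X$ be its domain of definition. Let $\cE$ be a vector bundle on $Y$ that admits an injective map of sheaves $f^*\cE\to\Omega^{\otimes s}|_U$, where $s\geq1$. Then
$$
h^0(Y,\cE)\leq(2c+2)^{2r}\,\rank(\cE)\,s^r .
$$
\end{theorem}

\begin{proof}
We may assume that $r\geq1$ and $\cE\neq0$. Call a bundle of the form
$$
\cG=\cE^{\otimes j}\otimes\Sym^{i_1}\Omega^1_Y\otimes\dots\otimes\Sym^{i_l}\Omega^1_Y\qquad(j\geq1)
$$
\emph{admissible of size} $t=js+i_1+\dots+i_l$. As $f$ is dominant, $f^*\Omega^1_Y$ injects into $\Omega|_U$. So $f^*\cG$ injects into $\Omega^{\otimes t}|_U$. Define
$$
\Lambda=\sup\frac{h^0(Y,\cG)}{\rank(\cG)\,t^r},
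$$
where the supremum is over all admissible bundles $\cG$ with their sizes $t$.

We first check that $\Lambda$ is finite. Choose a very ample line bundle $\mathcal A$ such that $\cE^*\otimes\mathcal A$ and $T_Y\otimes\mathcal A$ are globally generated. Sections that form a basis at one point give injections $\cE\to\mathcal A^{\oplus\rank\cE}$ and $\Omega^1_Y\to\mathcal A^{\oplus r}$. Therefore $h^0(\cG)\leq\rank(\cG)\,h^0(\mathcal A^{\otimes t})$, and $h^0(\mathcal A^{\otimes t})=O(t^r)$.

Now let $\cG$ be admissible of size $t$. Filter the space
$$
H^0(Y\times Y,\cG\boxtimes\cG)=H^0(Y,\cG)\otimes H^0(Y,\cG)
$$
by the order of vanishing along the diagonal. The conormal bundle of the diagonal is $\Omega^1_Y$, so
\begin{equation}\label{eq:diagonal}
h^0(\cG)^2\leq\sum_{i\geq0}h^0(\Sym^i\Omega^1_Y\otimes\cG\otimes\cG).
\end{equation}
A nonzero section of the $i$th bundle on the right pulls back to a nonzero section of $\Sym^i\Omega\otimes\Omega^{\otimes2t}$ on $U$. This section extends to $\overline X$, because the complement of $U$ has codimension at least two. It is degenerate, with $\cF=\ker df$ of rank $n-r$. By Theorem \ref{th:vanishing}, only terms with $i\leq2ct$ contribute to \eqref{eq:diagonal}.

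The bundles in these terms are admissible of size at most $(2c+2)t$. The sum of their ranks is
$$
\binom{\lfloor2ct\rfloor+r}{r}\rank(\cG)^2\leq(2c+2)^rt^r\rank(\cG)^2 .
$$
Hence
$$
h^0(\cG)^2\leq\Lambda\,(2c+2)^{2r}\,t^{2r}\rank(\cG)^2 .
$$
Taking the supremum over $\cG$ gives $\Lambda^2\leq(2c+2)^{2r}\Lambda$. Since $\Lambda$ is finite, $\Lambda\leq(2c+2)^{2r}$. The case $\cG=\cE$ is the theorem.
\end{proof}

We set $C(n)=\big(n(2c+2)^2\big)^{n-1}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Passing to a subgroup of finite index, we may assume that $\Gamma$ is neat and contained in $G$. Choose $0\neq F\in W$. Then $F^{n-1}W$ is a space of sections of the line bundle $(\det\Omega)^{\otimes k}\subset\Omega^{\otimes nk}$. It defines a rational map from $\overline X$ to a projective space, whose image has dimension $r$ and lies in no hyperplane. Let $Y$ be a resolution of the closure of the image, $f:\overline X\dashrightarrow Y$ the induced map, and $\cE$ the pullback of $\mathcal O(1)$ to $Y$. On the domain of $f$, the bundle $f^*\cE$ is the subsheaf of $(\det\Omega)^{\otimes k}$ generated by $F^{n-1}W$. Theorem \ref{th:bundles} gives
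\[
\dim W\leq h^0(Y,\cE)\leq(2c+2)^{2r}(nk)^r\leq C(n)k^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Again we may assume that the group is neat and contained in $G$, and that $r\geq1$. Apply Theorem \ref{th:bundles} to $K_Y^{\otimes m}\subset(\Omega^1_Y)^{\otimes rm}$. This gives the bound on plurigenera, and in particular bounds the canonical volume of $Y$. Varieties of general type with bounded dimension and canonical volume are birationally bounded \cite{HM06}.
\end{proof}

\section{Generators of fields of modular functions}\label{sec:generators}

\subsection{Rankin--Cohen brackets}
The conformal covariance of the Laplacian says that $\Box$ intertwines the local actions of weight $k_0$ and weight $k_0+2$. The modularity of \eqref{eq:bracket} follows by polarizing the local identity
$$
[F,F]=\frac{k^2}{k_0}F^{2-k_0/k}\,\Box(F^{k_0/k}).
$$
For meromorphic functions $y,y'$ on $\cD$, the expression $\langle dy,dy'\rangle$ transforms with weight $2$ under $\Orth^+(2,n)$. If $F_0,F_a,F_b$ have weight $k$, and $y_a=F_a/F_0$ and $y_b=F_b/F_0$, then the product rule gives
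\begin{equation}\label{eq:conformal}
[F_a,F_b]-y_a[F_0,F_b]-y_b[F_0,F_a]+y_ay_b[F_0,F_0]=-(k-k_0)F_0^2\langle dy_a,dy_b\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:field}]
By Theorem \ref{th:main}, there are algebraically independent $F_0,\dots,F_n\in W$. The functions $y_a=F_a/F_0$ for $1\leq a\leq n$ lie in $\cK$ and are local coordinates at a general point of $\cD$.

Let $\Gamma'$ be the subgroup of $\Orth^+(2,n)$ that fixes $\cK$ pointwise. It is closed, and its identity component is trivial because it fixes the $y_a$. So $\Gamma'$ is discrete. As it contains $\Gamma$, it is arithmetic.

Choose a neat subgroup of finite index in $\Gamma\cap G$, with quotient $X$. The extension $\CC(X)/\cK$ is finite. So there are a smooth variety $Y^0$ with function field $\cK$ and a dense Zariski open set $X^0\subset X$ such that $X^0\to Y^0$ is finite and \'etale. The preimage $\cD^0\subset\cD$ of $X^0$ is connected, and $q:\cD^0\to Y^0$ is a covering map. We claim that $\Gamma'$ carries any point of a fiber of $q$ to any other. Granting this, every modular function for $\Gamma'$ is constant on the fibers of $X^0\to Y^0$, and so lies in $\cK$.

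Let $q(z)=q(z')$, and let $\gamma$ be the germ of a biholomorphism with $\gamma(z)=z'$ and $q\circ\gamma=q$. In the coordinates $y_a$, the isotropic cones are determined by the nondegenerate matrix $(\langle dy_a,dy_b\rangle)$ up to a scalar. Since $k\neq k_0$, equation \eqref{eq:conformal} shows that the ratios of its entries lie in $\cK$. Therefore $\gamma$ preserves the isotropic cones. By the holomorphic form of Liouville's theorem on conformal maps in dimension $n\geq3$ (see \cite{Och70}), $\gamma$ is the restriction of an automorphism $g$ of the projective quadric containing $\cD$.

By path lifting, $\gamma$ continues along every path in $\cD^0$, with values in $\cD^0$. Each continuation equals $g$, by the identity theorem. The same applies to $\gamma^{-1}$. Hence $g(\cD^0)=\cD^0$ and $q\circ g=q$. The interior of the closure of $\cD^0$ in the quadric is $\cD$, so $g(\cD)=\cD$. Thus $g$ is induced by an element of $\Orth^+(2,n)$, and this element lies in $\Gamma'$. The claim follows.

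Finally, choose $a,b$ with $\Phi=\langle dy_a,dy_b\rangle\neq0$. This meromorphic form of weight $2$ is $\Gamma'$-invariant, because $y_a$ and $y_b$ are. By \eqref{eq:conformal}, the function $\Phi^k/F_0^2$ lies in $\cK$. So every element of $\Gamma'$ sends $F_0$ to $\pm F_0$. It also fixes $F/F_0$ for all $F\in W$, so it acts on $W$ by the same sign.
\end{proof}

\subsection{Additive lifts}

\begin{proof}[Proof of Corollary \ref{cor:lifts}]
The additive lift embeds the Jacobi cusp forms of weight $k$ and index $L$ in $M_k(\Gamma)$ \cite[Theorem 3.1]{Gri94}. Put $D=L^\vee/L$. There are only finitely many $L$ of given rank with $|D|$ bounded. So it suffices to show that the dimension of this space of Jacobi forms tends to infinity with $|D|$.

Let $Q$ be the quadratic form on $D$ and put $\kappa=k-k_0>1$. The theta decomposition identifies these Jacobi forms with cusp forms of weight $\kappa$ for the dual Weil representation $\rho$, restricted to the span of the vectors $\mathfrak e_\gamma+(-1)^k\mathfrak e_{-\gamma}$. The group $D$ has at most $n-2$ generators, so this span has dimension $d=|D|/2+O_n(1)$. By the Riemann--Roch formula \cite{Sko08}, the space of holomorphic forms of weight $\kappa$ has dimension at least
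\begin{equation}\label{eq:RR}
d+\frac{d\kappa}{12}-\alpha\big(e(\kappa/4)\rho(S)\big)-\alpha\big((e(\kappa/6)\rho(ST))^{-1}\big)-\alpha(\rho(T)).
\end{equation}
Here $S,T$ are the usual generators of the metaplectic group, $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\alpha$ is the sum of the numbers $\beta\in[0,1)$ over the eigenvalues $e(\beta)$ of a matrix.

For each integer $j\neq0$ we have
$$
\Big|\sum_{\gamma\in D}e(jQ(\gamma))\Big|^2\leq|D|\cdot\#\{\gamma\in D:j\gamma=0\}\leq|j|^{n-2}|D| .
$$
The first two matrices in \eqref{eq:RR} have orders dividing $2$ and $3$. Their traces are bounded linear combinations of these Gauss sums with $|j|\leq3$, divided by $\sqrt{|D|}$, and so are $O_n(1)$. The corresponding terms are therefore $d/4+O_n(1)$ and $d/3+O_n(1)$.

By Weyl's criterion, the same estimate shows that the values of $Q$ become equidistributed modulo $1$ as $|D|\to\infty$. Hence $\alpha(\rho(T))=d/2+o(d)$. It also follows that only $o(d)$ elements of $D$ are isotropic, so the cusp forms have codimension $o(d)$. The dimension in question is thus at least $(\kappa-1)d/12-o(d)$, which tends to infinity.
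\end{proof}

We close with two remarks on the limits of these results.

\begin{remark}
Theorem \ref{th:main} is false for $n=2$. On a product of two modular curves, the forms $F(\tau_1)F'(\tau_2)$ with $F'$ fixed generate an algebra of transcendence degree at most two. Already for $k=2$, they span a space whose dimension is unbounded as the first level grows.
\end{remark}

\begin{remark}
The proof of Theorem \ref{th:vanishing} uses compactness and gives no explicit value of $C(n)$. The brackets cannot be omitted from Theorem \ref{th:field} as stated. Indeed, the monomials of large degree in $n+1$ algebraically independent forms of equal weight satisfy its hypothesis, but their ratios generate a rational field, and in large dimension the modular varieties are not rational \cite{Ma18}. We do not know whether the brackets can be omitted once $\dim W$ exceeds a suitable constant times $k^n$.
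\end{remark}

\end{document}
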